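# Limiting current large deviation function for a multi-species asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint large deviations of the particle currents in an exclusion process on a ring with any number of species, in which overtaking occurs at a rate equal to the velocity difference. This includes the Arndt-Heinzel-Rittenberg model with product stationary measure. For large rings with positive densities, we prove that the rate function converges to an explicit limit inside a polytope and diverges outside its closure. On the Kardar-Parisi-Zhang scale, the cumulant generating function converges to a sum of Derrida-Lebowitz functions, one for each normal mode.

## 1 Introduction and main results

The large deviation function of the current plays a role for driven particle systems comparable to that of the free energy in equilibrium. Derrida and Lebowitz [DL] computed it for the totally asymmetric simple exclusion process (TASEP) on a ring. Together with Derrida and Appert [DA], they found three regimes for a ring of $L$ sites:

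- A reduction of the current costs order one per unit time.
- An increase costs order $L$.
- The crossover between the two is governed by a universal function of the Kardar-Parisi-Zhang (KPZ) class.

The first regime is explained by an entropy-violating shock [BD], in line with the theory of Jensen and Varadhan [J, V], which was completed for TASEP in [QT].

With several conserved quantities the picture is far less complete. Nonlinear fluctuating hydrodynamics (NLFHD) predicts that normal modes with distinct speeds decouple [FSS, S]. For typical fluctuations on the line there are proofs in special cases [CGHSU, FG]. On the ring, Derrida and Evans [DE] treated TASEP with a single defect. Cantini [C1] derived Bethe equations for two species and obtained the mean currents from them. To our knowledge, the joint large deviation function at positive densities has remained unknown for every totally asymmetric exclusion process with two or more conserved densities.

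In this paper we determine it for Karimipour's model [K], with an arbitrary number of species. The guiding idea comes from the work of Chen, de Gier, Hiki, Sasamoto and Usui [CGHSU] on the Arndt-Heinzel-Rittenberg (AHR) model on $\mathbb Z$. In their formula, two families of Bethe variables interact only through a Cauchy-type product. One family can therefore be analysed as a single-species problem, with the other entering as a perturbation. We show that a similar structure exists on the ring. Each family lives at its own saddle point and sees all the others through a bounded factor. This remains true for large deviations, where that factor does not tend to one.

### 1.1 The Karimipour model

Fix $n\ge1$ and velocities $v_0<v_1<\dots<v_n$. A configuration is a word $w=w_1\dots w_L$, read cyclically, with $N_a\geq 1$ letters $a$ for each $a\in\{0,\dots,n\}$. Neighbours exchange as
$$(a,c)\to(c,a)\quad\text{with rate }(v_a-v_c)^+ .$$
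For $n=1$ this is TASEP. The case $n=2$, $v=(-\alpha,0,\beta)$ with $\alpha+\beta=1$ is the AHR model [AHR] studied in [CGHSU]. The model belongs to the integrable family of [C2]. Its hydrodynamic equations and sorting times were recently studied in [SZ] and [MT].

The uniform measure is stationary, because $\sum_i(v_{w_{i+1}}-v_{w_i})=0$. Any two distinct neighbours exchange in one of the two directions, so the process is irreducible.

Let $Y_a(t)$ be the net number of particles of species $a$ that cross from site $L$ to site $1$ up to time $t$. For nonzero $\kappa_0,\dots,\kappa_n\in\mathbb C$ put
$$
(\mathcal L_\kappa f)(w)=\sum_{i=1}^{L-1}(v_{w_i}-v_{w_{i+1}})^+\big[f(w^{i,i+1})-f(w)\big]+(v_{w_L}-v_{w_1})^+\Big[\frac{\kappa_{w_L}}{\kappa_{w_1}}f(w^{L,1})-f(w)\Big],
$$
where $w^{i,j}$ is $w$ with the letters at $i$ and $j$ exchanged. For $\mu\in\mathbb R^{n+1}$, the limit
$$\Lambda_L(\mu)=\lim_{t\to\infty}t^{-1}\log\mathbb E\,e^{\mu\cdot Y(t)}$$
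is the Perron eigenvalue of $\mathcal L_\kappa$ with $\kappa_a=e^{\mu_a}$. It is a simple eigenvalue. As a function of $\mu$ it is smooth, convex, and unchanged when a constant is added to all $\mu_a$. By the Gärtner-Ellis theorem, $Y(t)/t$ satisfies a large deviation principle with speed $t$ and rate function
$$I_L(J)=\sup_\mu\big(\mu\cdot J-\Lambda_L(\mu)\big),\qquad \textstyle\sum_aJ_a=0 .$$

In all limits we assume $N_a/L\to\rho_a>0$. We write
$$p_a(s)=(s-v_a)^{N_a},\qquad P=\prod_ap_a,\qquad \Phi(s)=\sum_a\rho_a\log|s-v_a| .$$
On each gap $(v_{m-1},v_m)$, $1\le m\le n$, the function $\Phi$ is strictly concave. Let $\lambda_m$ be its maximiser there, and let $\chi_m=-\Phi''(\lambda_m)$.

### 1.2 Bethe equations

Our starting point is an exact statement for finite $L$. Let $d_m=N_m+\dots+N_n$ and $d_{n+1}=0$.

**Theorem 1.1.** *Let $Q_m,R_m$, $1\le m\le n$, be monic polynomials of degrees $d_m$ and $L-d_m$, and put $Q_{n+1}=R_0=1$. Suppose that, for nonzero constants $C_m$,*
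$$Q_mR_m=p_{m-1}\,p_m\,Q_{m+1}R_{m-1}-C_m,\qquad 1\le m\le n. \tag{1.1}$$
*Then $E$ is an eigenvalue of $\mathcal L_\kappa$, where*
$$E=\sum_{Q_1(t)=0}t-\sum_{a\ge1}N_av_a,\qquad 
\kappa_a=\frac{R_a(v_a)}{\prod_{c<a}p_c(v_a)}\cdot\frac{\prod_{c>a}p_c(v_a)}{Q_{a+1}(v_a)} . \tag{1.2}$$
*Roots are counted with multiplicity and need not be distinct.*

The proof uses a nested Bethe wave function, of the same type as the weight functions of [TV]. Polynomial forms of Bethe equations such as (1.1) are a standard device [PS].

### 1.3 Transformation to integral equations

Next we select the solution of (1.1) that gives the Perron eigenvalue. Let $U_m=\{\operatorname{Re}z<v_{m-1}\}\cup\{\operatorname{Re}z>v_m\}$. Let $\mathcal K_M$ be the set of tuples $h=(h_1,\dots,h_n)$ in which $h_m$ is holomorphic on $U_m$, with $h_m(\bar z)=\overline{h_m(z)}$ and $|h_m|\le M$. In the strip $v_{m-1}<\operatorname{Re}s<v_m$ define
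$$f_m=\sum_{k<m}h_k-\sum_{k>m}h_k,\qquad P_m=Pe^{f_m},\qquad \varphi_m(s)=\frac{P_m(\hat\lambda_m)}{P_m(s)} .$$
Here $\hat\lambda_m$ is the maximiser of $|P_m|$ on the gap.

Each gap carries a parameter $(b,\sigma)$ from the set
$$\mathcal B=\{(b,0):b\le1\}\cup\{(b,1):0<b\le1\}.$$
We identify $(1,0)$ with $(1,1)$, so that $\mathcal B$ is topologically a line. If $\sigma_m=1$, let $\hat\lambda_m^-\le\hat\lambda_m^+$ be the solutions of $b_m\varphi_m(s)=1$ in the gap. Define the complex measure
$$\omega_m=\Big(\log\big(1-b_m\varphi_m(s)\big)\frac{dy}{2\pi}\ \text{ on } s=\hat\lambda_m+iy\Big)-\sigma_m\Big(ds\ \text{ on }[\hat\lambda_m^-,\hat\lambda_m^+]\Big), \tag{1.3}$$
with the principal logarithm. Lemma 3.1 shows that these definitions make sense for large $L$.

**Proposition 1.2.** *For each $B\ge1$ there are $M$ and $L_0$ such that the following holds for $L\geq L_0$. Let $(b_m,\sigma_m)\in\mathcal B$ satisfy $b_m\neq0$ and $b_m\ge-B$, with $b_m\ge e^{-BL}$ whenever $\sigma_m=1$. Then there is $h\in\mathcal K_M$ with*
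$$h_m(z)=\int\frac{\omega_m(ds)}{z-s},\qquad 1\le m\le n, \tag{1.4}$$
*for which*
$$\Lambda_L(\mu)=\sum_m\int\omega_m(ds)\qquad\text{at}\qquad\mu_a=\sum_m\int\frac{\omega_m(ds)}{v_a-s}. \tag{1.5}$$

For one species, the passage from $\sigma=0$ to $\sigma=1$ is the analytic continuation of [DA]. Integral forms of the Bethe equations for one species appear in [P].

### 1.4 Limiting rate function and nonlinear fluctuating hydrodynamics

For $\eta>0$ and a current vector $J$, put
$$S_m(\eta)=\{s\in(v_{m-1},v_m):\Phi(s)\ge\Phi(\lambda_m)-\eta\},\qquad D_J(s)=1-\sum_a\frac{J_a}{v_a-s}.$$
Let $\mathcal P$ be the set of $J$ with $\sum_aJ_a=0$ and
$$D_J(\lambda_m)>0,\qquad \frac{J_m}{\rho_m}>\frac{J_{m-1}}{\rho_{m-1}},\qquad 1\le m\le n. \tag{1.6}$$
The typical current is $j_a(\rho)=\rho_a(v_a-\bar v)$, where $\bar v=\sum_a\rho_av_a$. It is the corner of $\mathcal P$ at which all $D_J(\lambda_m)$ vanish. Our main result is the following.

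**Theorem 1.3.** *(i) For $\eta\in(0,\infty)^n$ put $\mu_a(\eta)=-\sum_m\int_{S_m(\eta_m)}\frac{ds}{v_a-s}$. Then*
$$\lim_{L\to\infty}\Lambda_L(\mu(\eta))=-\sum_{m=1}^n|S_m(\eta_m)| .$$

*(ii) For $J\in\mathcal P$,*
$$\lim_{L\to\infty}I_L(J)=\sum_{m=1}^n\ \max_{\eta>0}\int_{S_m(\eta)}D_J(s)\,ds . \tag{1.7}$$

*(iii) If $D_J(\lambda_m)<0$ for some $m$, then $\liminf_L I_L(J)/L>0$. If $J_m/\rho_m<J_{m-1}/\rho_{m-1}$ for some $m$, then $I_L(J)=\infty$ for all large $L$.*

Take $n=1$, $v=(0,1)$, $\rho=\rho_1$ and $\mu=\mu_1-\mu_0<0$. Part (i) then gives $-(1-e^{\mu\rho})(1-e^{\mu(1-\rho)})/(1-e^{\mu})$, the known TASEP formula [DL, DA].

To describe the crossover near the typical current, we recall the Derrida-Lebowitz function $G:\mathbb R\to\mathbb R$ [DL, DA]. It is given parametrically, for $(b,\sigma)\in\mathcal B$, by
$$x=-\mathrm{Li}_{3/2}(b)-4\sigma\sqrt\pi\,(-\log b)^{1/2},\qquad G(x)=-\mathrm{Li}_{5/2}(b)+\tfrac83\sigma\sqrt\pi\,(-\log b)^{3/2}, \tag{1.8}$$
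where the last terms are absent if $\sigma=0$. The variable $x$ runs monotonically through $\mathbb R$. Put $e_m=(1/(v_a-\lambda_m))_{a=0}^n$ and $j^L=j(N/L)$.

**Theorem 1.4.** *Locally uniformly in $x\in\mathbb R^n$, with $\mu=\sum_m x_m(2\pi\chi_mL)^{-1/2}e_m$,*
$$\lim_{L\to\infty}L^{3/2}\big(\Lambda_L(\mu)-\mu\cdot j^L\big)=\sum_{m=1}^n\frac{G(x_m)}{\sqrt{2\pi\chi_m}} .$$

The vector $e_m$ is a left eigenvector of the Jacobian of $j$, with eigenvalue $\lambda_m-\bar v$. Hence $e_m\cdot Y$ is the current of the $m$th normal mode. Theorem 1.4 is thus the decoupling predicted by NLFHD, in a regime where the modes have circled the ring and met each other arbitrarily many times.

Formula (1.7) has a Jensen-Varadhan interpretation, which we do not use below. Let $\lambda^\pm$ be the endpoints of the optimal interval in the $m$th term. Optimality gives a number $V$ such that $D_F(\lambda^\pm)=0$ for $F=J-V\rho$. The two states $\rho_a^\pm=F_a/(v_a-\lambda^\pm)$ then satisfy the Rankine-Hugoniot relation $j(\rho^\pm)-V\rho^\pm=F$. The $m$th term equals $\int_{\lambda^-}^{\lambda^+}D_F\,ds$, which is the entropy production of this discontinuity. So each mode pays for one entropy-violating shock. We do not prove a large deviation principle for density profiles, and we do not treat the boundary of $\mathcal P$.

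The paper is arranged as follows. Sections 2 and 3 prove Theorem 1.1 and Proposition 1.2. Section 4 contains two preparatory lemmas, and Sections 5 and 6 prove Theorems 1.3 and 1.4. The algebraic identities for the wave function are verified in Appendix A.

## 2 Bethe wave function

For a word $w$, let $H_a(i)=\#\{l<i:w_l=a\}$. For each $m\in\{1,\dots,n\}$, attach a variable $t^m_i$ to every position $i$ with $w_i\ge m$. We call these the variables of level $m$. Read from left to right, they are identified with a fixed list of $d_m$ indeterminates. Define
$$
W(w)=\frac1{Z(w)}\prod_{m=1}^n\prod_{i:\,w_i\ge m}(t^m_i-v_{m-1})^{H_{m-1}(i)}(t^m_i-v_m)^{H_m(i)}\ \prod_{m=2}^n\ \prod_{\substack{i<l\\ w_i\ge m,\ w_l\ge m-1}}(t^{m-1}_l-t^m_i),
$$
where $Z(w)=\prod_{i<l,\,w_i<w_l}(v_{w_l}-v_{w_i})$.

Let $\partial_m$ denote antisymmetrisation in the variables of level $m$, followed by division by their Vandermonde determinant. It commutes with multiplication by polynomials symmetric in these variables. It annihilates any polynomial symmetric in two of them. The wave function is the polynomial
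$$\psi(w)=\partial_1\cdots\partial_n W(w),$$
which is symmetric within each level.

**Lemma 2.1.** *(a) If $w_L=0$, then*
$$\sum_{i=1}^{L-1}(v_{w_i}-v_{w_{i+1}})^+\big[\psi(w^{i,i+1})-\psi(w)\big]=\Big(\sum_it^1_i-\sum_{a\ge1}N_av_a\Big)\psi(w).$$
*(b) If $w$ is nondecreasing, then $\psi(w)$ is a nonzero constant times $\prod_m\prod_i(t^m_i-v_{m-1})^{N_{m-1}}$.*

The proof is in Appendix A.

*Proof of Theorem 1.1.* Evaluating (1.1) at $v_{m-1}$ and $v_m$ shows that $Q_m$ and $R_m$ do not vanish at these points. So the $\kappa_a$ are finite and nonzero. Specialise the variables of level $m$ to the roots of $Q_m$. By Lemma 2.1(b), $\psi$ is not the zero function.

**(i) Bethe equations.** Let $\mathcal A$ be the polynomial ring in all the variables, modulo the coefficients of $\prod_i(s-t_i^m)-Q_m(s)$ for all $m$. These coefficients are symmetric within each level and vanish under the specialisation. Therefore the specialised value of $\partial_1\cdots\partial_nF$ depends only on the class of $F$ in $\mathcal A$. Working in $\mathcal A$ allows us to include multiple roots.

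Let $\tau$ be a variable of level $m$, so that $Q_m(\tau)=0$ in $\mathcal A$. Equation (1.1) at levels $m$ and $m-1$ gives
$$(p_{m-1}p_mQ_{m+1}R_{m-1})(\tau)=C_m,\qquad (Q_{m-1}R_{m-1})(\tau)=-C_{m-1}\quad(m\ge2).$$
In particular $Q_{m-1}(\tau)$ is invertible in $\mathcal A$, and so are its linear factors. The elements $\tau-v_{m-1}$ and $\tau-v_m$ are also invertible. Hence $W(w)$ is a unit of $\mathcal A$. With the convention $Q_0=1$, any variables $\tau^1,\dots,\tau^a$ of levels $1,\dots,a$ satisfy
$$\prod_{m=1}^a\frac{(p_{m-1}p_mQ_{m+1})(\tau^m)}{Q_{m-1}(\tau^m)}=(-1)^{a-1}C_a . \tag{2.1}$$

**(ii) Periodicity.** We claim that
$$\psi(ua)=\kappa_a\,\psi(au) \tag{2.2}$$
for every letter $a$ and every word $u$ that completes it to a configuration.

Let $a\ge1$. Move this letter from the first position to the last, and let it keep its variables $\tau^1,\dots,\tau^a$. This relabelling produces the sign $\prod_{m\le a}(-1)^{d_m-1}$. The ratio $W(ua)/W(au)$ is the product of three factors:
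$$(-1)^{d_{a+1}}\frac{\prod_{c>a}p_c(v_a)}{\prod_{c<a}p_c(v_a)},\qquad
\frac{(-1)^{d_a+d_{a+1}}\prod_{m=1}^a(p_{m-1}p_m)(\tau^m)}{Q_a(v_a)Q_{a+1}(v_a)},\qquad
Q_{a+1}(\tau^a)\prod_{m=2}^a(-1)^{d_{m-1}}\frac{Q_m(\tau^{m-1})}{Q_{m-1}(\tau^m)} .$$
The first comes from $Z$. The second comes from the powers, since $H_a$ drops by one at every other letter. The third comes from the last product in $W$, where the differences $\tau^{m-1}-\tau^m$ cancel between numerator and denominator.

All the signs together give $(-1)^a$. By (2.1) and $-C_a=Q_a(v_a)R_a(v_a)$, the total is $\kappa_a$. For $a=0$, only the first factor and $(-1)^{d_1}/Q_1(v_0)$ occur, and their product is $\kappa_0$. This proves (2.2).

**(iii) Conclusion.** Define $(Tf)(au)=\kappa_a^{-1}f(ua)$. Comparing bond by bond shows that $T$ commutes with $\mathcal L_\kappa$. By (2.2), $T\psi=\psi$, so $(\mathcal L_\kappa-E)\psi$ is invariant under $T$.

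If $w_L=0$, the bond $(L,1)$ has rate zero, and this function vanishes at $w$ by Lemma 2.1(a). Every word has a rotation ending in $0$, so it vanishes everywhere. $\square$

## 3 Integral equations

In this section we prove Proposition 1.2. We write $K$ and $\varepsilon$ for positive constants independent of $L$.

### 3.1 Estimates on the contours

**Lemma 3.1.** *Fix $B$ and $M$. The following hold for large $L$, uniformly in $h\in\mathcal K_M$.*

*(a) The function $\log|P_m|$ is strictly concave on $(v_{m-1},v_m)$ and tends to $-\infty$ at both ends. Moreover $\hat\lambda_m\to\lambda_m$.*

*(b) At $s=\hat\lambda_m+iu/\sqrt L$ with $u$ real, $|\varphi_m(s)|\le(1+\varepsilon u^2)^{-2}$. Also $\varphi_m(s)\to e^{-\chi_mu^2/2}$, locally uniformly in $u$.*

*(c) For $-B\le b\le1$ and $u\ne0$, we have $\operatorname{Re}(1-b\varphi_m(s))>0$ and*
$$\big|\log(1-b\varphi_m(s))\big|\le K\,\frac{1+\big|\log|u|\big|}{(1+u^2)^2}. \tag{3.1}$$

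*Proof.* In the strip, $|f_m|\le nM$. At distance $\delta$ from the nearer end of the gap, Cauchy's estimate gives $|f_m''|\le2nM/\delta^2$. At the same point, $(\log|P|)''\le-\min_aN_a/\delta^2$. Since also $L^{-1}\log|P_m|\to\Phi$ locally uniformly on the gap, (a) follows.

On the line $s=\hat\lambda_m+iy$,
$$\Big|\frac{P(s)}{P(\hat\lambda_m)}\Big|=\prod_a\Big(1+\frac{y^2}{(\hat\lambda_m-v_a)^2}\Big)^{N_a/2}\ge(1+\varepsilon y^2)^{L/2}.$$
The function $\operatorname{Re}f_m(s)-f_m(\hat\lambda_m)$ is even in $y$, so it is $O(\min(y^2,1))$. Hence $|\varphi_m(s)|\le(1+\varepsilon y^2)^{-L/4}$. Bernoulli's inequality gives the bound in (b), with a smaller $\varepsilon$. The limit in (b) is the Taylor expansion at the critical point $\hat\lambda_m$.

Where $|b\varphi_m|\le1/2$, statement (c) follows from (b). Elsewhere $u$ is bounded. There, for $b>0$, we have $\operatorname{Re}(1-b\varphi_m)\ge1-|\varphi_m|\ge\varepsilon u^2$. For $b<0$, the limit in (b) gives $\operatorname{Re}\varphi_m>0$. Both cases imply (c). $\square$

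Let $\Psi(h)$ denote the right hand side of (1.4). By (3.1), the first part of $\omega_m$ has total variation $O(L^{-1/2})$.

If $\sigma_m=1$, the condition $b_m\ge e^{-BL}$ gives
$$L^{-1}\log|P(\hat\lambda_m^\pm)|\ge\Phi(\lambda_m)-B-1$$
for large $L$. Thus $\hat\lambda_m^\pm$ lie in a compact part of the gap that depends on $B$ but not on $M$. The second part of $\omega_m$ therefore contributes at most a constant $M_0(B)$ to $|\Psi(h)_m|$. We fix $M=M_0(B)+1$. Then $\Psi$ maps $\mathcal K_M$ into itself for large $L$.

With the topology of locally uniform convergence, $\mathcal K_M$ is compact, convex and metrisable. By (3.1) and dominated convergence, $\Psi$ is jointly continuous in $h$ and the parameters. This includes the gluing point $b_m=1$, where the segment in (1.3) shrinks to a point. The two sums in (1.5) are real, and continuous for the same reason. We denote them by $E$ and $\mu$.

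### 3.2 Reconstruction of the polynomials

**Lemma 3.2.** *If $\Psi(h)=h$ and all $b_m\neq0$, then $E$ is an eigenvalue of $\mathcal L_\kappa$ with $\kappa_a=e^{\mu_a}$.*

*Proof.* Put $C_m=b_mP_m(\hat\lambda_m)\ne0$. Let $g_m$ be the Cauchy integral (1.4) of the first part of $\omega_m$ alone. Define
$$A_m(z)=e^{-g_m(z)}\Big(\frac{z-\hat\lambda_m^-}{z-\hat\lambda_m^+}\Big)^{\sigma_m}\ \ (\operatorname{Re}z<\hat\lambda_m),\qquad
A'_m(z)=e^{g_m(z)}\Big(\frac{z-\hat\lambda_m^+}{z-\hat\lambda_m^-}\Big)^{\sigma_m}\ \ (\operatorname{Re}z>\hat\lambda_m).$$
They agree with $e^{-h_m}$ on the left part of $U_m$ and with $e^{h_m}$ on the right part, respectively. Near infinity they are bounded above and away from zero. This holds up to the line, because $\log(1-C_m/P_m)$ is holomorphic and $O(|s|^{-2})$ in a strip around the line for large $|s|$.

If $b_m<1$, the Sokhotski-Plemelj formula shows that both functions extend holomorphically across the line, with
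$$A_mA_m'=1-C_m/P_m . \tag{3.2}$$
If $b_m=1$, the right hand side has a double zero at $\hat\lambda_m$. Divide it by the two factors
$$\frac{z-\hat\lambda_m}{z-v_m}\qquad\text{and}\qquad\frac{z-\hat\lambda_m}{z-v_{m-1}} .$$
The quotient has a holomorphic logarithm near the line, which is $O(1/|z|)$. By Cauchy's formula, the two factors contribute to $A_m$ and $A_m'$, respectively. So (3.2) holds in this case too.

Now set
$$Q_m=\prod_{a\ge m}p_a\prod_{k\ge m}A_k\ \ (\operatorname{Re}z<\hat\lambda_m),\qquad R_m=\prod_{a<m}p_a\prod_{k\le m}A_k'\ \ (\operatorname{Re}z>\hat\lambda_m). \tag{3.3}$$
Then $P_m=p_{m-1}p_mQ_{m+1}R_{m-1}$ in the $m$th strip. So (3.2) is exactly (1.1) near the $m$th line.

Suppose that $Q_{m+1}$ is a polynomial, as is true for $m=n$. Then $(P_m-C_m)/R_m$ continues $Q_m$ to the half-plane $\operatorname{Re}z>\hat\lambda_m$. Indeed, the only possible zero of $R_m$ there is a simple zero at $\hat\lambda_m^+$, where $P_m=C_m$. Thus $Q_m$ is entire and $O(|z|^{d_m})$. By Liouville's theorem and (3.3), it is a monic polynomial of degree $d_m$. The $R_m$ are treated in the same way, by induction upwards from $R_0=1$.

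Theorem 1.1 now applies. By (3.3), the numbers in (1.2) are $\kappa_a=e^{\mu_a}$. Moreover $Q_1(z)/\prod_{a\ge1}p_a(z)=1-E/z+o(1/z)$ as $z\to-\infty$, which identifies the eigenvalue with $E$. $\square$

### 3.3 Identification of the Perron eigenvalue

We use a continuation argument of Leray-Schauder and Browder type [B].

*Proof of Proposition 1.2.* For $\theta\in[0,1]$, let each parameter move strictly monotonically along $\mathcal B$ from $(0,0)$ to its prescribed value. Then all $b_m$ are nonzero for $\theta>0$.

Let $\Sigma$ be the compact set of pairs $(\theta,h)$ with $\Psi_\theta(h)=h$. At $\theta=0$ we have $\mu=0$ and $E=0=\Lambda_L(0)$. By Lemma 3.2, $E$ is therefore an eigenvalue at every point of $\Sigma$.

Split $\Sigma$ into the set $\Sigma_0$ where $E=\Lambda_L(\mu)$ and its complement $\Sigma_1$. The set $\Sigma_0$ is closed. So is $\Sigma_1$, because a limit of other eigenvalues cannot equal the simple Perron eigenvalue.

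Choose a continuous function $\zeta:[0,1]\times\mathcal K_M\to[0,1]$ equal to $1$ on $\Sigma_0$ and to $0$ on $\Sigma_1$. By the Schauder-Tychonoff theorem, the map
$$(\theta,h)\mapsto(\zeta(\theta,h),\Psi_\theta(h))$$
has a fixed point, and this point lies in $\Sigma$. If it belonged to $\Sigma_1$, it would have $\theta=0$, which is impossible. Hence it belongs to $\Sigma_0$ and has $\theta=1$. $\square$

## 4 Asymptotics: preparations

By (1.5), for every $J$,
$$\Lambda_L(\mu)-\mu\cdot J=\sum_m\int D_J(s)\,\omega_m(ds). \tag{4.1}$$
We regard $\mu$ as a point of the $n$-dimensional space $\mathbb R^{n+1}/\mathbb R(1,\dots,1)$. Proposition 1.2 does not prescribe $\mu$ exactly, and the following lemma deals with this.

**Lemma 4.1.** *Let $F_L$ be convex functions on $\mathbb R^n$, and let $O$ be open. Suppose that for each $\xi$ in a dense subset of $O$ there are points $\xi_L\to\xi$ such that $F_L(\xi_L)$ has a finite limit. Then $F_L$ converges locally uniformly on $O$, and its limit at each such $\xi$ is $\lim F_L(\xi_L)$.*

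*Proof.* Each point of $O$ is interior to a simplex with vertices in the dense set. Hence the $F_L$ are uniformly bounded above on a ball around it, for large $L$. They are also bounded at points close to its centre. By convexity they are uniformly Lipschitz on a smaller ball, and the claim follows. $\square$

**Lemma 4.2.** *The map $\eta\mapsto\mu(\eta)$ is a local diffeomorphism. The vectors $e_1,\dots,e_n$ form a basis modulo constants.*

*Proof.* Write $S_m(\eta_m)=[\lambda_m^-,\lambda_m^+]$ and $c_m^\pm=1/|\Phi'(\lambda_m^\pm)|$. Then
$$\frac{\partial\mu_a}{\partial\eta_m}=-\frac{c_m^+}{v_a-\lambda_m^+}-\frac{c_m^-}{v_a-\lambda_m^-}.$$
Suppose that a linear combination of $r\ge1$ of these vectors, with nonzero coefficients, is constant. We obtain a nonzero rational function with $2r$ simple poles, bounded at infinity, that vanishes at $v_0,\dots,v_n$. It also vanishes between each pair of poles $\lambda_m^\pm$, since their residues have the same sign. This gives $n+1+r>2r$ zeros, a contradiction.

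Likewise, a linear relation between the $e_m$ and the constants would give such a function with at most $n$ poles and $n+1$ zeros. $\square$

## 5 Limit of the rate function: proof of Theorem 1.3

### 5.1 The generating function

Apply Proposition 1.2 with $(b_m,\sigma_m)=(e^{-L\eta_m},1)$. The first part of $\omega_m$ tends to zero in total variation. Since $f_m$ is bounded, the endpoints of $[\hat\lambda_m^-,\hat\lambda_m^+]$ converge to those of $S_m(\eta_m)$.

By (1.5), we obtain points $\mu^L\to\mu(\eta)$ with $\Lambda_L(\mu^L)\to-\sum_m|S_m(\eta_m)|$. The range of $\mu(\eta)$ is open by Lemma 4.2. Lemma 4.1 gives part (i), with locally uniform convergence on this range.

### 5.2 Currents inside the polytope

Let $J\in\mathcal P$, and put $F_m(\eta)=\int_{S_m(\eta)}D_J\,ds$. This is real analytic on $(0,\infty)$ and tends to zero as $\eta\to0$. It is positive for small $\eta$, because $D_J(\lambda_m)>0$. As $\eta\to\infty$,
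$$F_m'(\eta)=\frac{D_J(\lambda_m^+)}{|\Phi'(\lambda_m^+)|}+\frac{D_J(\lambda_m^-)}{|\Phi'(\lambda_m^-)|}\longrightarrow-\frac{J_m}{\rho_m}+\frac{J_{m-1}}{\rho_{m-1}}<0 .$$
So $F_m$ attains its maximum at some $\eta_m^*>0$. By analyticity this is a strict local maximum.

By part (i),
$$\mu(\eta)\cdot J-\Lambda_L(\mu(\eta))\longrightarrow\sum_mF_m(\eta_m),$$
locally uniformly. By Lemma 4.2, the concave functions $\mu\cdot J-\Lambda_L(\mu)$ thus converge uniformly on a small closed ball around $\mu(\eta^*)$, and the limit has a strict maximum at the centre. For large $L$, concavity forces their global suprema to be attained in this ball. This proves (1.7).

### 5.3 Currents outside the polytope

Lift the particles periodically to $\mathbb Z$. Particles of the same species keep their order, so each particle of species $a$ has displacement $LY_a(t)/N_a+O(L)$. A particle of species $m-1$ never overtakes one of species $m$. Hence $I_L(J)<\infty$ implies $J_m/N_m\ge J_{m-1}/N_{m-1}$. This gives the second assertion of (iii).

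For the first assertion, fix $m$ with $D_J(\lambda_m)<0$. We construct a solution of (1.1) in which only $C_m$ is nonzero.

**(i) The contour.** Let $\lambda$ be the critical point of $P$ in the $m$th gap, so that $\lambda\to\lambda_m$. Along horizontal lines in the upper half-plane, $\sum_aN_a\arg(s-v_a)$ decreases strictly from $\pi L$ to $0$. Its level set at height $\pi d_m$ is therefore a graph over $\operatorname{Im}s>0$.

Together with its mirror image and the point $\lambda$, this graph forms a smooth curve $\Gamma$ with a vertical tangent at $\lambda$. We orient it upwards. On $\Gamma$, the ratio $P(s)/P(\lambda)$ is positive. It increases from $1$ to $\infty$ in both directions, because all critical points of $P$ are real.

**(ii) The eigenvalue.** Let $C_m=bP(\lambda)$ with $b\le0$. The polynomial $P-C_m$ has no zero on $\Gamma$. By continuity from $b=0$, it has $d_m$ zeros to the right of $\Gamma$. Let $Q_m$ be the monic polynomial with these zeros, and let $R_m$ be the complementary factor. For $k\ne m$, put $C_k=0$ and define
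$$Q_k=p_kQ_{k+1},\qquad R_k=p_{k-1}R_{k-1}.$$
Then (1.1) holds.

The function $Q_m/\prod_{a\ge m}p_a$ has a holomorphic logarithm to the left of $\Gamma$, and $R_m/\prod_{a<m}p_a$ has one to the right. Both logarithms are $O(1/|z|)$, and on $\Gamma$ they add up to $\ell=\log(1-C_m/P)\ge0$. By Cauchy's formula, the quantities (1.2) are given by the sums in (1.5), with
$$\omega_m=\ell(s)\,\frac{ds}{2\pi i}\ \text{ on }\Gamma,\qquad \omega_k=0\quad(k\ne m).$$

For $b<0$, we claim that $E$ is an eigenvalue although some $C_k$ vanish. Each pair $Q_k,R_k$ is coprime. So factorising the right hand sides of (1.1) defines an analytic map on nearby tuples of polynomials, depending analytically on the constants $C_k$. Its fixed points are the solutions of (1.1).

When $C_k=0$ for $k\neq m$, this map sets $Q_k=p_kQ_{k+1}$ and $R_k=p_{k-1}R_{k-1}$ for these $k$. It computes $Q_m,R_m$ from $Q_{m+1},R_{m-1}$. These dependencies contain no cycle, so the derivative of the map is nilpotent. By the implicit function theorem, our solution is a limit of solutions with all $C_k\ne0$. The $\kappa_a$ are finite and nonzero at our solution, so the claim follows from Theorem 1.1.

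At $b=0$ we have $E=0=\Lambda_L(0)$. Continuity in $b$ and simplicity of the Perron eigenvalue give $E=\Lambda_L(\mu)$ for all $b\le0$.

**(iii) The estimate.** Take $b=-e^{\eta L}$ with $\eta>0$ small and fixed. As in (4.1),
$$I_L(J)\ge\mu\cdot J-\Lambda_L(\mu)=\operatorname{Re}\int_\Gamma\big(-D_J(s)\big)\,\ell(s)\,\frac{ds}{2\pi i}.$$

The arc on which $|P|\le|C_m|$ has length $O(\sqrt\eta)$. For small $\eta$ we therefore have $\operatorname{Re}(-D_J(s)\,ds/i)\ge\varepsilon|ds|$ on it. On a subarc whose length is bounded below, $\ell\ge\eta L/2$. So this arc contributes at least a positive constant times $L$.

On the rest of $\Gamma$, use $r=L^{-1}\log|P/C_m|\ge0$ as a parameter. There $D_J$ is bounded and $\ell\le e^{-Lr}$. Also $|ds|\le Ke^r\,dr$, because $|P'/P|\ge\varepsilon L/(1+|s|)$ and $|s|\le Ke^r$. This part contributes $O(1/L)$, which completes the proof. $\square$

## 6 The KPZ regime: proof of Theorem 1.4

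Apply Proposition 1.2 with $(b_m,\sigma_m)$ independent of $L$ and $b_m\ne0$. Let $x_m$ be given by (1.8), and put $\epsilon_m=(2\pi\chi_mL)^{-1/2}$. We use the identities
$$\int_{\mathbb R}\log(1-be^{-u^2/2})\frac{du}{\sqrt{2\pi}}=-\mathrm{Li}_{3/2}(b),\qquad\int_{\mathbb R}\mathrm{Li}_2(be^{-u^2/2})\frac{du}{\sqrt{2\pi}}=\mathrm{Li}_{5/2}(b),\qquad b\le1 .$$

By Lemma 3.1 and dominated convergence, the first part of $\omega_m$ has mass $-\epsilon_m(\mathrm{Li}_{3/2}(b_m)+o(1))$. If $\sigma_m=1$, Taylor expansion at $\hat\lambda_m$ gives
$$\hat\lambda_m^+-\hat\lambda_m^-=\epsilon_m\big(4\sqrt\pi\,(-\log b_m)^{1/2}+o(1)\big).$$
The measure $\sqrt L\,\omega_m$ has bounded total variation and concentrates at $\lambda_m$. Hence the point $\mu$ in (1.5) satisfies
$$\mu=\sum_mx_m\epsilon_me_m+o(L^{-1/2}). \tag{6.1}$$

Let $\bar v_L=\sum_aN_av_a/L$. Direct substitution gives
$$D_{j^L}(s)=\frac{s-\bar v_L}{L}\,\frac{P'(s)}{P(s)}=\frac{s-\bar v_L}{L}\Big(\frac{P_m'(s)}{P_m(s)}-f_m'(s)\Big).$$
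So (4.1) becomes
$$L\big(\Lambda_L(\mu)-\mu\cdot j^L\big)=\sum_m\int(s-\bar v_L)\frac{P_m'}{P_m}\,\omega_m(ds)-\sum_m\int(s-\bar v_L)f_m'\,\omega_m(ds). \tag{6.2}$$

The last sum is the interaction between the modes. For $k\ne m$, the supports of $\omega_k$ and $\omega_m$ stay a fixed distance apart. By (1.4), $f_m'=O(L^{-1/2})$ on the support of $\omega_m$. By (3.1), the last sum is therefore $O(L^{-1})$.

In the first sum we integrate by parts. On the vertical line,
$$\log(1-b_m\varphi_m)\,\frac{P_m'}{P_m}=\frac{d}{ds}\mathrm{Li}_2(b_m\varphi_m).$$
On the segment, $P_m'/P_m$ is the derivative of $-\log(b_m\varphi_m)$, which vanishes at both endpoints. The $m$th term thus equals
$$-\int_{\mathbb R}\mathrm{Li}_2\big(b_m\varphi_m(\hat\lambda_m+iy)\big)\frac{dy}{2\pi}-\sigma_m\int_{\hat\lambda_m^-}^{\hat\lambda_m^+}\log\big(b_m\varphi_m(s)\big)\,ds .$$

By Lemma 3.1(b), the first term is $-\epsilon_m(\mathrm{Li}_{5/2}(b_m)+o(1))$. On the segment, $-\log(b_m\varphi_m)$ is asymptotically a parabola of height $-\log b_m$. Its area is two thirds of its height times the length of the segment. By (1.8), the total is $\epsilon_m(G(x_m)+o(1))$. Therefore
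$$L^{3/2}\big(\Lambda_L(\mu)-\mu\cdot j^L\big)\longrightarrow\sum_m\frac{G(x_m)}{\sqrt{2\pi\chi_m}}$$
along the points (6.1).

The functions $\xi\mapsto L^{3/2}\Lambda_L(\xi/\sqrt L)-L\,\xi\cdot j^L$ are convex. The parameters used above cover all $x$ with nonzero coordinates, and the $e_m$ form a basis by Lemma 4.2. Lemma 4.1 completes the proof. $\square$

## Appendix A. Proof of Lemma 2.1

Let $u$ be a word in the letters $\ge m$, with variables $s_j$ attached to its positions. Let $u'$ be $u$ with the letters $m$ deleted. Let $i_k$ be the position in $u$ of the $k$th letter of $u'$, and let $t_k$ be its variable of level $m+1$. Write $\partial_t$ for $\partial_{m+1}$. Starting from $B_{n+1}=1$, define
$$B_m(u;s)=\prod_j(s_j-v_m)^{H_m(j)}\ \partial_t\Big[B_{m+1}(u';t)\prod_k\Big(\frac{t_k-v_m}{v_{u'_k}-v_m}\Big)^{H_m(i_k)}\prod_{l>i_k}(s_l-t_k)\Big]. \tag{A.1}$$
Expanding this recursion shows that, with the same notation for $m=0$,
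$$\psi(w)=\partial_t\Big[B_1(w';t)\prod_k\Big(\frac{t_k-v_0}{v_{w'_k}-v_0}\Big)^{H_0(i_k)}\Big]. \tag{A.2}$$

### A.1 The exchange relation

We claim that, if $(u_j,u_{j+1})=(a,c)$, then
$$X=(s_j-v_{\min(a,c)})B_m(u;s)-(v_a-v_c)^+B_m(u^{j,j+1};s) \tag{A.3}$$
is symmetric in $s_j,s_{j+1}$. We use downward induction on $m$. Below, $\Theta$ collects factors that are common to both terms and symmetric in $s_j,s_{j+1}$.

*Case $a=m\le c$.* The only asymmetry in (A.1) is $H_m(j+1)=H_m(j)+1$. Multiplication by $s_j-v_m$ removes it. This also covers the start of the induction, $m=n$.

*Case $a>c=m$.* Let $i_k=j$. Then
$$X=\partial_t\Big[\Theta\,\big\{(s_j-v_m)(s_{j+1}-t_k)-(s_{j+1}-v_m)(t_k-v_m)\big\}\Big].$$
The expression in braces equals
$$(s_j-v_m)(s_{j+1}-v_m)-(t_k-v_m)(s_j+s_{j+1}-2v_m),$$
which is symmetric.

*Case $a,c>m$.* Let $i_k=j$, so that $i_{k+1}=j+1$. Then $B_m(u;s)=\partial_t[\Theta\,(s_{j+1}-t_k)B_{m+1}(u';t)]$, where $\Theta$ is also symmetric in $t_k,t_{k+1}$. Writing $s_j-v_{\min(a,c)}=(s_j-t_k)+(t_k-v_{\min(a,c)})$ gives
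$$X=\partial_t\big[\Theta\,(s_j-t_k)(s_{j+1}-t_k)B_{m+1}(u';t)\big]+\partial_t\big[\Theta\,(s_{j+1}-t_k)X'\big],$$
where $X'$ is (A.3) at level $m+1$. The first term is symmetric in $s_j,s_{j+1}$. By induction $X'$ is symmetric in $t_k,t_{k+1}$, so $\partial_t[\Theta X']=0$. The second term thus reduces to $-\partial_t[\Theta\,t_kX']$, which is symmetric too.

### A.2 The eigenvalue equation

Let $w_L=0$. Only bonds whose left letter is nonzero can be active. Consider the $k$th nonzero letter $a$, and let $c$ be its right neighbour. Write $\Xi$ for the bracket in (A.2).

If $c=0$, the exchange has rate $v_a-v_0$ and multiplies $\Xi$ by $(t_k-v_0)/(v_a-v_0)$. This bond contributes $\partial_t[(t_k-v_a)\Xi]$.

If $c\ne0$, the product over $k$ in (A.2) is symmetric in $t_k,t_{k+1}$ and unchanged by the exchange. Moreover,
$$(t_k-v_a)B_1(w';t)-(v_a-v_c)^+\big[B_1((w')^{k,k+1};t)-B_1(w';t)\big]$$
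equals (A.3) at level $1$, and is therefore symmetric in $t_k,t_{k+1}$. So this bond also contributes $\partial_t[(t_k-v_a)\Xi]$.

Summing over $k$ proves part (a).

### A.3 The sorted word

Let $u$ be nondecreasing. We show by downward induction that, up to a nonzero constant,
$$B_m(u;s)=\prod_{r>m}\prod_i(t^r_i-v_{r-1})^{N_{r-1}}\ \prod_j\prod_{i<j}(s_j-v_{u_i}). \tag{A.4}$$
For $m=n$ this is the definition.

For $m<n$, all the exponents $H_m(i_k)$ in (A.1) equal $N_m$. They give the symmetric factor $\prod_k(t_k-v_m)^{N_m}$, which can be taken outside $\partial_t$. Up to the other factors in (A.4), what remains is $\partial_t\prod_k\pi_k(t_k)$, where
$$\pi_k(t)=\prod_{i<k}(t-v_{u'_i})\prod_{l>k}(s_{i_l}-t).$$

These are $d_{m+1}$ polynomials of degree less than $d_{m+1}$. Hence $\partial_t\prod_k\pi_k(t_k)$ is, up to sign, the determinant of their coefficients in the Newton basis $\prod_{i<k}(t-v_{u'_i})$. This matrix is triangular, with diagonal entries $\prod_{l>k}(s_{i_l}-v_{u'_k})$. Multiplying by the prefactor in (A.1) gives (A.4).

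Finally, in (A.2) we have $\partial_t\prod_k\prod_{i<k}(t_k-v_{w'_i})=\pm1$. This proves part (b). $\square$
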